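\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Norm and quasi-norm forms]{Recovering norm and quasi-norm forms from a single automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Tomanov, a real product of $n$ independent complex linear forms in $n$ variables has discrete values at integer points and no non-trivial rational zero exactly when it is a norm form or a quasi-norm form, and exactly when the associated torus orbit is compact. We give a short proof, in which the shape of the form is read off from the characteristic polynomial of one integral matrix preserving it.
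\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of Tomanov's characterization of norm forms and quasi-norm forms \cite[Theorem 1.2]{T22}. That theorem links the values of a form at integer points, its algebraic origin, and an orbit of its stabilizer in the space of lattices.

We begin with the notation. Fix $n\geq 2$. A \textit{form} is a real polynomial $f$ in $n$ variables which is a product of $n$ linearly independent complex linear forms. Up to scalars, $t$ of the factors are real and the others make up $s$ conjugate pairs, so that $n=2s+t$. We call $f$ \textit{anisotropic} if it has no zero in $\Q^n\setminus\{\vec 0\}$. Put $G=\mathrm{SL}_n(\R)$, $G(\Q)=\mathrm{SL}_n(\Q)$, $\Gamma=\mathrm{SL}_n(\Z)$, and let $\pi:G\to G/\Gamma$ be the quotient map. Write $H$ for the Zariski identity component of $\{g\in G: f\circ g=f\}$ and $H_d$ for the maximal $\R$-split sub-torus of $H$. Let $\mathcal Z\subset\Z^n\setminus\{\vec 0\}$ be any non-empty $\Gamma$-invariant set. A subset of $\R$ is \textit{discrete} if it meets every bounded interval in a finite set.

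The form $f$ is a \textit{norm form} if, for some number field $K$, some $\Q$-linear identification of $\Q^n$ with $K$ and some $c\in\R^*$,
\begin{equation}\label{norm}
f(\xi)=c\,N_{K/\Q}(\xi),\qquad \xi\in K.
\end{equation}
It is a \textit{quasi-norm form} if, for some totally real number field $F$ with embeddings $\theta_1,\dots,\theta_{n/2}$, some $\Q$-linear identification of $\Q^n$ with $F^2$ and some definite real binary quadratic forms $q_i$,
\begin{equation}\label{quasi}
f(\xi,\eta)=\prod_{i=1}^{n/2}q_i\bigl(\theta_i(\xi),\theta_i(\eta)\bigr),\qquad \xi,\eta\in F.
\end{equation}
Written in a basis of $K$ or $F$, these are the definitions of \cite{T22}, with rational equivalence understood as equivalence under $\mathrm{GL}_n(\Q)$. This is the equivalence that the proof in \cite{T22} produces and that \cite{T25} adopts. The introduction of \cite{T22} has $\mathrm{SL}_n(\Q)$ instead, which is too restrictive (Remark \ref{det}).

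\begin{thm}[Tomanov]\label{main}
For every form $f$, each of the following statements implies the other two:
\begin{enumerate}
\item $f$ is a norm form or a quasi-norm form;
\item $f$ is anisotropic and $f(\mathcal Z)$ is discrete;
\item the orbit $H\pi(e)$ is compact.
\end{enumerate}
When they hold,
\begin{enumerate}
\item[(a)] $f$ is a norm form exactly when $H\cap G(\Q)$ is dense in $H$;
\item[(b)] $f$ is a quasi-norm form exactly when $H_d\pi(e)$ is compact and $n=2(\dim H_d+1)$.
\end{enumerate}
\end{thm}

For $s=0$, the equivalence of (1) and (3) is the well-known description of compact orbits of the diagonal group (see \cite{LW}, \cite{McM}, \cite{SW}), and forms with discrete values were treated in \cite{T07}. For general $s$ we know of two proofs of the equivalence of (1)--(3): the original one \cite{T22} and its partly simplified $S$-adic version \cite{T25}. Both study the algebra spanned by a subgroup of finite index in $H\cap\Gamma$. They use the Wedderburn theorems, rational characters of tori, maximal subfields of matrix algebras and the Skolem--Noether theorem. In \cite{T22} the degree of the field is then found by comparing ranks of unit groups, and $f$ is recovered from the weight spaces and invariants of $H$.

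None of these steps is needed here. A compact orbit supplies one matrix $\delta\in H\cap\Gamma$ whose eigenvalues can coincide only on conjugate factors of $f$. Since $f$ is anisotropic, $\Q[\delta]$ is a field, so all eigenvalues of $\delta$ have the same multiplicity, which must be $1$ or $2$. Evaluating $f$ in a basis of $\Q^n$ over $\Q[\delta]$ gives (\ref{norm}) in the first case and (\ref{quasi}) in the second. This is Proposition \ref{key}. Applied to other matrices $\delta$, it also shows that the conditions in (a) and (b) are sufficient.

Several ingredients come from earlier work. Obtaining a field from the diagonal matrices that preserve a lattice is the standard method for $s=0$. For lattices already known to come from a number field, Lindenstrauss and Shapira \cite[Lemmas 2.4 and 2.5]{LS} used equal multiplicities of eigenvalues together with cocompactness to single out the CM fields. Our proof that (2) and (3) are equivalent condenses the ideas of \cite[Propositions 3.1 and 4.1]{T22} into two finiteness arguments. Proposition \ref{dense} is a special case of real approximation \cite[Theorem 7.7]{PR}; we prove it by an explicit version of the usual device of covering a torus by an induced torus. No result of the works discussed above is assumed.

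Section 2 describes $H$ and states the two classical theorems we use, those of Mahler and Dirichlet. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

\subsection{The stabilizer in diagonal coordinates}\label{coord}
By unique factorization we may write $f=c\,l_1\cdots l_n$, where $c\in\R^*$ and $\overline{l_i}=l_{i'}$ for an involution $i\mapsto i'$ with $t$ fixed points. For each tuple $(a_i)\in\C^n$ with $a_{i'}=\overline{a_i}$ there is a unique real matrix $a$ such that
$$
l_i(a\vec x)=a_i\,l_i(\vec x),\qquad 1\leq i\leq n.
$$
These matrices form a commutative algebra $A\cong\C^s\times\R^t$. \textit{For $a\in A$, the symbols $a_1,\dots,a_n$ always denote these eigenvalues.} We have
\begin{equation}\label{mult}
f(a\vec x)=\det(a)f(\vec x),\qquad a\in A.
\end{equation}

A matrix preserving $f$ permutes the lines $\C l_i$. Hence $H=A\cap G$, and $H$ has finite index in the stabilizer of $f$ in $G$. Put
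$$
D=\{a\in H:\ a_i\in\R_{>0}\text{ for all }i\}\cong\R^{s+t-1}.
$$
Then $H$ is the product of $D$ and the compact group $\{a\in H:|a_i|=1\text{ for all }i\}$. The group $H_d$ contains $D$ and its elements have real eigenvalues. Thus $\dim H_d=s+t-1$, and
\begin{equation}\label{dim}
n=2(\dim H_d+1)\iff t=0.
\end{equation}

We call $a\in A$ \textit{generic} if $a_i=a_j$ only for $j\in\{i,i'\}$. Clearly $D$ contains generic elements.

\subsection{Classical facts}
Mahler's criterion \cite[Ch.~V]{Cassels} states that if $M\subset G$ and the vectors $g\vec z$, with $g\in M$ and $\vec z\in\Z^n\setminus\{\vec 0\}$, avoid a neighbourhood of $\vec 0$, then $M\subset C\Gamma$ for some compact $C\subset G$.

We need Dirichlet's unit theorem \cite[Ch.~2, \S4]{BS} only for an order $\mathcal O$ in a totally real field with embeddings $\theta_1,\dots,\theta_s$. It states that the vectors $(\log|\theta_i(u)|)_i$, $u\in\mathcal O^*$, form a cocompact lattice in the hyperplane $y_1+\dots+y_s=0$ of $\R^s$.

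Finally, for a closed subgroup $L$ of $G$, the orbit $L\pi(e)$ is compact if and only if
\begin{equation}\label{cocompact}
L=C\,(L\cap\Gamma)\quad\text{for some compact }C\subset L.
\end{equation}
Sufficiency is obvious. Conversely, $L$ is a countable union of compact sets. If the orbit is compact, then by Baire's theorem the image of one of them has an interior point in the orbit, and finitely many $L$-translates of this image cover the orbit.

\section{Proof of Theorem \ref{main}}

\subsection{Discrete values and compact orbits}

\begin{prop}\label{compact}
Statements $(2)$ and $(3)$ of Theorem \ref{main} are equivalent.
\end{prop}

{\bf Proof.} Assume (2). Since $\Gamma$ is transitive on primitive vectors, there is a $d\geq1$ such that $\mathcal Z$ contains $d\vec z$ for every primitive $\vec z$. By (2), $|f|$ is bounded away from $0$ on $\mathcal Z$. By homogeneity the same holds on $\Z^n\setminus\{\vec 0\}$, and hence on $H(\Z^n\setminus\{\vec 0\})$. As $f(\vec 0)=0$, Mahler's criterion gives a compact $C\subset G$ with $H\subset C\Gamma$. Put $B=C\cap H\Gamma$, so that $\pi(B)=H\pi(e)$.

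For fixed $\vec z\in\mathcal Z$, the numbers $f(g\vec z)$, $g\in B$, lie in the finite set $f(\mathcal Z)\cap f(C\vec z)$. A homogeneous polynomial of degree $n$ that vanishes on $\mathcal Z$ vanishes on $\Q^n$, so it is zero. The homogeneous polynomials of degree $n$ form a finite-dimensional space, so they are determined by their values on some finite subset of $\mathcal Z$. Therefore there are only finitely many polynomials $f\circ g$, $g\in B$. It follows that $B$ meets only finitely many cosets $Hg$, say $Hg_1,\dots,Hg_k$. These lie in $H\Gamma$, so $B=C\cap(Hg_1\cup\dots\cup Hg_k)$. Thus $B$ is compact, which gives (3).

Assume (3), and write $H=C(H\cap\Gamma)$ as in (\ref{cocompact}). Fix $R>0$ and let $\vec z\in\Z^n$ satisfy
\begin{equation}\label{ineq}
|f(\vec z)|<|c|R^n.
\end{equation}
Choose $r>0$ with $\prod_i(|l_i(\vec z)|+r)=R^n$, and define $h\in D$ by $h_i=R/(|l_i(\vec z)|+r)$. Then $h\vec z$ lies in the compact set $\Omega=\{\vec x:\max_i|l_i(\vec x)|\leq R\}$. Hence $\delta\vec z$ lies in the finite set $C^{-1}\Omega\cap\Z^n$ for some $\delta\in H\cap\Gamma$. So the integer solutions of (\ref{ineq}) form finitely many $(H\cap\Gamma)$-orbits. As $R$ is arbitrary, $f(\Z^n)$ is discrete. If $f$ had a non-zero integer zero $\vec z$, the solutions $\vec z,2\vec z,3\vec z,\dots$ would lie in different orbits, because $\Gamma$ preserves the greatest common divisor of the coordinates. Hence $f$ is anisotropic. \qed

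\begin{prop}\label{generic}
Let $L=H$ or $L=H_d$. If $L\pi(e)$ is compact, then $L\cap\Gamma$ contains a generic element.
\end{prop}

{\bf Proof.} Take a generic $a\in D$. By (\ref{cocompact}), $a^k\in C\delta^{(k)}$ for some $\delta^{(k)}\in L\cap\Gamma$. The eigenvalues of the elements of $C$ are bounded away from $0$ and $\infty$, so $|\delta^{(k)}_i|^{1/k}\to a_i$ for each $i$ as $k\to\infty$. Hence $\delta^{(k)}$ is generic for large $k$. \qed

\subsection{Recovering $f$ from one matrix}

\begin{prop}\label{key}
Let $f$ be anisotropic, and let $\delta\in A\cap\mathrm M_n(\Q)$ be generic. If $\delta_1,\dots,\delta_n$ are pairwise distinct, then $f$ is a norm form. Otherwise $f$ is a quasi-norm form.
\end{prop}

{\bf Proof.} Put $K=\Q[\delta]\subset A\cap\mathrm M_n(\Q)$. For a non-zero $\xi\in K$, choose $\vec v\in\Q^n$ with $\xi\vec v\neq\vec 0$. By (\ref{mult}), $\det(\xi)f(\vec v)=f(\xi\vec v)\neq0$. So the finite-dimensional algebra $K$ has no zero divisors, and is a number field. Let $m$ be the dimension of $\Q^n$ over $K$. The characteristic polynomial $\prod_i(X-\delta_i)$ of $\delta$ is then the $m$-th power of its irreducible minimal polynomial. Thus every eigenvalue has multiplicity $m$, and every embedding $K\to\C$ occurs exactly $m$ times among the maps $\xi\mapsto\xi_i$. Since $\delta$ is generic, $m\leq2$.

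If $m=1$, then $\Q^n=K\vec v$ for some $\vec v$, and
$$
f(\xi\vec v)=\xi_1\cdots\xi_n\,f(\vec v)=f(\vec v)\,N_{K/\Q}(\xi),\qquad\xi\in K.
$$
This is (\ref{norm}).

If $m=2$, then genericity forces $i'\neq i$ and $\delta_i=\delta_{i'}=\overline{\delta_i}$ for every $i$. So $t=0$ and $K$ is totally real. Number the factors so that $i'=i+s$ for $i\leq s$. The embeddings of $K$ are then the maps $\xi\mapsto\xi_i$, $i\leq s$. Let $\vec v,\vec w$ be a basis of $\Q^n$ over $K$. For $\xi,\eta\in K$ we have
\begin{equation}\label{linear}
l_i(\xi\vec v+\eta\vec w)=\xi_i\,l_i(\vec v)+\eta_i\,l_i(\vec w).
\end{equation}
Setting $q_i(y,z)=|y\,l_i(\vec v)+z\,l_i(\vec w)|^2$ for $y,z\in\R$, we obtain
$$
f(\xi\vec v+\eta\vec w)=c\prod_{i=1}^s q_i(\xi_i,\eta_i).
$$
Each $q_i$ is definite. Otherwise $l_i(\vec v)$ and $l_i(\vec w)$ would lie on one real line through $0$ in $\C$; by (\ref{linear}) so would all of $l_i(\Q^n)$, and $l_i$ would be proportional to $l_{i'}$. Absorbing $c$ into $q_1$ gives (\ref{quasi}). \qed

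\subsection{The stabilizers of quasi-norm forms and norm forms}

\begin{prop}\label{units}
If $f$ is a quasi-norm form, then $t=0$ and the orbits $H_d\pi(e)$ and $H\pi(e)$ are compact.
\end{prop}

{\bf Proof.} The $i$-th factor in (\ref{quasi}) splits into a conjugate pair of non-real linear combinations of $\theta_i(\xi)$ and $\theta_i(\eta)$. So $t=0$, and multiplication by $u\in F$ on $F^2=\Q^n$ is an element of $A$, with eigenvalue $\theta_i(u)$ on the $i$-th pair. The ring $\mathcal O=F\cap\mathrm M_n(\Z)$ is an order in $F$. The squares of its units lie in $D\cap\Gamma$, and by Dirichlet's theorem they form a cocompact subgroup of $D$. Since $D$ is cocompact in $H_d$ and in $H$, both groups satisfy (\ref{cocompact}). \qed

\begin{prop}\label{dense}
If $f$ is a norm form, then $H\cap G(\Q)$ is dense in $H$ for the Hausdorff topology.
\end{prop}

{\bf Proof.} The linear factors of (\ref{norm}) are proportional to the embeddings of $K$. So $K$, acting on itself by multiplication, lies in $A\cap\mathrm M_n(\Q)$, and its embeddings are the maps $\xi\mapsto\xi_i$. Write $K=\Q(\alpha)$. In the space of real polynomials $P(X,Y)$ of degree less than $n$ in each variable, let $U$ be the open set where all the numbers $u_{ij}=P(\alpha_i,\alpha_j)$ are non-zero. The formula
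$$
\Phi(P)_i=\prod_{j=1}^n\frac{u_{ij}}{u_{ji}}
$$
defines a continuous map $\Phi:U\to H$. If $P$ has rational coefficients, then so do $\prod_jP(X,\alpha_j)$ and $\prod_jP(\alpha_j,X)$, whence $\Phi(P)\in K\cap H\subset G(\Q)$. It therefore suffices to show that $\Phi$ is onto.

By Lagrange interpolation, every array of non-zero numbers $u_{ij}$ with $u_{i'j'}=\overline{u_{ij}}$ comes from some $P\in U$. Given $h\in H$, we exhibit such an array with row products $h_i$ and column products $1$. If $k=k'$ for some $k$, put $(h_i)$ in column $k$ and $1$ elsewhere. If not, then $A\cong\C^s$, so $h=b^n$ with $b\in A$. Here $\det b=1$, being a positive $n$-th root of $1$, and we put $(b_i)$ in every column. \qed

\subsection{End of the proof}
Statements (2) and (3) are equivalent by Proposition \ref{compact}. Together they imply (1), by Propositions \ref{generic} and \ref{key}. Conversely, a norm form is anisotropic and proportional to a polynomial with integer coefficients, so it satisfies (2). A quasi-norm form satisfies (3) by Proposition \ref{units}.

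Now assume (1)--(3). The conditions in (a) and (b) are necessary by Propositions \ref{dense} and \ref{units} and by (\ref{dim}).

Suppose that $H\cap G(\Q)$ is dense in $H$, or merely Zariski dense. The elements with $n$ distinct eigenvalues form a non-empty Zariski open subset of $H$, so one of them is rational. By Proposition \ref{key}, $f$ is a norm form. This proves (a).

Suppose that $H_d\pi(e)$ is compact and $n=2(\dim H_d+1)$, that is, $t=0$. Proposition \ref{generic} gives a generic $\delta\in H_d\cap\Gamma$. Its eigenvalues are real, so $\delta_i=\delta_{i'}$, while $i\neq i'$. By Proposition \ref{key}, $f$ is a quasi-norm form. This proves (b). \qed

\begin{remark}\label{det}
We justify the convention made in the Introduction; the proof above does not depend on this remark. Call (\ref{quasi}) \textit{standard} if the coordinates on $F^2$ come from the same basis of $F$ in both components, as in \cite{T22}. The theorem would fail if quasi-norm forms had to be $\mathrm{SL}_n(\Q)$-equivalent to standard ones. Indeed, let $q_1=y^2+z^2$ and $q_2=y^2+\tau z^2$ with $\tau>0$ irrational, and put
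$$
f=q_1(x_1+\sqrt2x_2,\,x_3+3\sqrt2x_4)\;q_2(x_1-\sqrt2x_2,\,x_3-3\sqrt2x_4).
$$
This form satisfies (1)--(3). It is not a norm form, because the coefficients of $x_1^4$ and $x_3^4$ are $1$ and $\tau$. Each quadratic factor determines a plane of linear forms whose field of definition is $\Q(\sqrt2)$, so an equivalent standard form must have $F=\Q(\sqrt2)$. Take a basis of one plane with coefficients in $F$, followed by the conjugate basis of the other. The determinant of these four linear forms is well defined modulo $N_{F/\Q}(F^*)$ and is invariant under $\mathrm{SL}_4(\Q)$. Its class is that of $-24$ for $f$, and that of $-8$ for every standard form. These classes differ, since the prime $3$ is inert in $F$ and so is not a norm.
\end{remark}

\end{document}
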